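\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large Equilibria from Self-consistent Bounds: a short proof,\\[2pt]
and a Kuramoto--Sivashinsky example by hand}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zgliczy\'nski and Mischaikow showed that topologically self-consistent bounds with the Conley index of a sphere contain an equilibrium of the underlying PDE. We derive their theorem from the classical Lefschetz theorem, applied to one explicit deformation of the identity. The proof uses no Galerkin approximations, no lifting of the index, and no degree or fixed point index.

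We also prove their prototype result for the Kuramoto--Sivashinsky equation at $\nu=0.1$, with the original error bounds of order $10^{-13}$, from Schauder's theorem and a table that can be checked on a pocket calculator. The printed statement of that result needs two corrections, which we supply.
\end{abstract}

\section{Introduction}

An equilibrium of a dissipative partial differential equation has infinitely many Fourier coefficients, but all except a few are held in place by the dissipation. Zgliczy\'nski and Mischaikow \cite{ZM} turned this observation into a method of proof. Their test case was the Kuramoto--Sivashinsky equation
\begin{equation}\label{eq:KS}
u_t=-\nu u_{xxxx}-u_{xx}+2uu_x,\qquad u(t,x+2\pi)=u(t,x)=-u(t,-x).
\end{equation}
Their paper has a general existence theorem \cite[Theorem 2.16]{ZM}, on which all its applications rest, and a leading application \cite[Theorem 1.1]{ZM}. We give short proofs of both. The application is the following.

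\begin{thm}\label{thm:proto}
Let $\nu=0.1$. There are numbers $a_1,\dots,a_{28}$, which rounded to six significant digits are the entries of \cite[Table 1]{ZM}, and a real analytic equilibrium $u^*$ of (\ref{eq:KS}), such that $u(x)=-2\sum_{k=1}^{28}a_k\sin kx$ satisfies
\[
\|u^*-u\|_{L^2(-\pi,\pi)}<2.71547\times10^{-13},\qquad
\|u^*-u\|_{C^0}<2.06706\times10^{-13}.
\]
\end{thm}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
$a_2=1.25665$ & $a_4=-0.559867$ & $a_6=0.0881138$\\
$a_8=-0.0122945$ & $a_{10}=0.00143504$ & $a_{12}=-0.000156065$\\
$a_{14}=1.59816\times10^{-5}$ & $a_{16}=-1.57158\times10^{-6}$ & $a_{18}=1.49677\times10^{-7}$\\
$a_{20}=-1.39049\times10^{-8}$ & $a_{22}=1.26591\times10^{-9}$ & $a_{24}=-1.13347\times10^{-10}$\\
$a_{26}=1.0008\times10^{-11}$ & $a_{28}=-8.73294\times10^{-13}$ & \\
\hline
\end{tabular}
\caption{The even coefficients printed in \cite{ZM}. The printed odd coefficients all have modulus less than $2\times10^{-37}$.}
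\label{tab:coef}
\end{table}

The wording differs from that of \cite{ZM} in two respects. The factor $-2$, which belongs to the coordinates used there for the computation, is missing from the printed statement. Also, the printed coefficients must be read as rounded values. Without both corrections the statement is false; see Remark~\ref{rem:false}.

The general theorem is Corollary~\ref{cor:ZM} below. The original proof lifts an isolating block to every Galerkin projection, computes the index of the lifted block by a Mayer--Vietoris argument, obtains a rest point from a theorem of McCord \cite{Mc1}, and passes to the limit. We work instead on a single compact space, on which the low modes follow their flow and the tail takes one Euler step. The topological input is Lefschetz's theorem, in the form that only asserts the existence of a fixed point, together with Borsuk's criterion for neighborhood retracts. McCord's theorem is not assumed.

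For Theorem~\ref{thm:proto} less is needed. After a rescaling, each equation controls one coordinate, and we write down a box on whose faces the equations have the right signs. No matrix is diagonalized or inverted, and there is no interval arithmetic or refinement of bounds. The numerical work is the evaluation of sixteen quadratic polynomials at one point, which involves about a hundred products. We make no claims about stability, and we do not redo the computations of \cite{ZM} for other equilibria. Section 2 proves the general theorem, and Sections 3 and 4 prove Theorem~\ref{thm:proto}. Results of \cite{ZM} are numbered as in the arXiv version.

\section{The Method}

Consider $\dot u=F(u)$ in a Hilbert space $H$ with a complete orthogonal system $\{\phi_k\}_{k\ge1}$. Write $u=(p,q)$, where $p\in\R^m$ collects the first $m$ coordinates and $q=(q_k)_{k>m}$ the others. In the same way, write the coordinates of $F(u)$ as $f(p,q)\in\R^m$ and $F_k(p,q)$, $k>m$.

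\subsection{Self-consistent Bounds}

We recall the setting of \cite{ZM}.

\begin{defn}
Let $\varphi$ be a flow on $\R^m$ and let $N$ be compact. A point $p\in N$ \emph{leaves forward} if $\varphi_t(p)\notin N$ for all small $t>0$, and \emph{leaves backward} if this holds for all small $t<0$. The \emph{exit set} $L$ consists of the points that leave forward. The set $N$ is an \emph{isolating block} if $L$ is closed, every point of $\partial N$ leaves forward or backward, and no full orbit in $N$ meets $\partial N$. Its \emph{Conley index} is the singular homology $H_*(N,L)$.
\end{defn}

Fix a compact set $N\subset\R^m$ and numbers $a_k^-<a_k^+$, and let
\[
V=\prod_{k>m}[a_k^-,a_k^+]
\]
with the product topology. The hypotheses of \cite[Theorem 2.16]{ZM} are that the bounds are topologically self-consistent and satisfy {\bf C4a}. They include the following conditions, and we need no others.

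\begin{description}
\item[C2, C3] The series $\sum_{k>m}\max|a_k^\pm|\,\phi_k$ converges in $H$, and $F$ is defined and continuous on $N\times V\subset H$.
\item[C4a] On $N\times V$, for each $k>m$, we have $F_k<0$ where $q_k=a_k^+$, and $F_k>0$ where $q_k=a_k^-$.
\item[C5] For every $q\in V$, the set $N$ is an isolating block for $\dot p=f(p,q)$.
\end{description}

Let $\pi_k:\R\to[a_k^-,a_k^+]$ be the nearest point map. Under {\bf C4a},
\begin{equation}\label{eq:clamp}
q_k=\pi_k\bigl(q_k+\lambda F_k(p,q)\bigr)\ \text{ for some }\lambda>0
\quad\Longrightarrow\quad F_k(p,q)=0 .
\end{equation}
Indeed, $F_k>0$ would force $q_k=a_k^+$, where $F_k<0$, and symmetrically. When there are no low modes this already gives the Poincar\'e--Miranda theorem for the Hilbert cube.

\begin{lem}\label{lem:box}
Let $K$ be a countable product of compact intervals. Let $g_j:K\to\R$ be continuous, negative on the upper $j$-th face and positive on the lower $j$-th face. Then the $g_j$ have a common zero.
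\end{lem}

\begin{proof}
Let $\pi_j$ be the nearest point map onto the $j$-th interval. By the Schauder--Tychonoff theorem, the self-map $y\mapsto(\pi_j(y_j+g_j(y)))_j$ of the compact convex set $K$ has a fixed point. Apply (\ref{eq:clamp}).
\end{proof}

\subsection{Closing up an Isolating Block}

For general $N$ we use two classical facts in place of Schauder's theorem.

\begin{description}
\item[Lefschetz's theorem] \cite{Br,GD}. If a compact metric absolute neighborhood retract (ANR) has nonzero Euler characteristic $\chi$, then every self-map homotopic to the identity has a fixed point.
\item[Borsuk's criterion] \cite[Theorem A.7]{Ha}. A compact set $Z\subset\R^n$ is a neighborhood retract, and hence an ANR, if every neighborhood $U$ of a point in $Z$ contains a neighborhood $U'$ of that point whose inclusion into $U$ is null-homotopic.
\end{description}

Let $N$ be an isolating block for $\varphi$ with exit set $L$. Define the exit time
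\[
\sigma(p)=\sup\{t\ge0:\varphi_{[0,t]}(p)\subset N\}\in[0,\infty].
\]
The next lemma is Wa\.zewski's \cite{Wa}.

\begin{lem}\label{lem:exit}
The function $\sigma$ is continuous on $N$ and vanishes exactly on $L$. If $0<t<\sigma(p)$, then $\varphi_t(p)\in\Int N$. If $\sigma(p)<\infty$, then $\varphi_{\sigma(p)}(p)\in L$.
\end{lem}

\begin{proof}
For $0<t<\sigma(p)$ the point $\varphi_t(p)$ leaves neither forward nor backward, so it is interior. Let $\sigma(p)<\infty$ and choose $t_n\downarrow\sigma(p)$ with $\varphi_{t_n}(p)\notin N$. At the last time in $[\sigma(p),t_n]$ at which the orbit is in $N$, it is in $L$. Since $L$ is closed, $\varphi_{\sigma(p)}(p)\in L$. In particular $\sigma^{-1}(0)=L$. The condition $\varphi_{t_n}(p)\notin N$ is open in $p$, so $\sigma$ is upper semicontinuous. If $p_i\to p$ and $\sigma(p_i)\to s<\infty$, then $\varphi_s(p)\in L$, so $\sigma(p)\le s$. Thus $\sigma$ is also lower semicontinuous.
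\end{proof}

Take a circle $\Gamma=\R/\Z$. Form a space $Z$ from the disjoint union of $N$ and $\Gamma$ by identifying all of $L$ with the point $0\in\Gamma$. Let points follow $\varphi$ until they exit, and then run around the circle:
\[
\psi_t(p)=\begin{cases}\varphi_t(p),&t\le\sigma(p),\\ t-\sigma(p)\in\Gamma,&t\ge\sigma(p),\end{cases}
\qquad \psi_t(z)=z+t\quad(z\in\Gamma).
\]
By Lemma~\ref{lem:exit}, this defines a continuous map $\psi:[0,\infty)\times Z\to Z$.

\begin{lem}\label{lem:Z}
The space $Z$ is a compact metric ANR, and $\chi(Z)=\chi(N,L)$.
\end{lem}

\begin{proof}
Put $d=\min(\sigma,1)$. The maps $p\mapsto(d(p)p,d(p),0)$ and $z\mapsto(0,0,z)$ embed $Z$ in $\R^m\times\R\times\Gamma\subset\R^{m+3}$. Let $U$ be an open neighborhood of $z\in Z$. For small $t>0$, the path $\psi_{[0,t]}(z)$ lies in $U$ and ends in $\Int N$ or in $\Gamma\setminus\{0\}$. Its endpoint therefore has a neighborhood $B\subset U$ which is a ball or an arc. By continuity, $\psi$ moves a neighborhood $U'$ of $z$ within $U$ into $B$, where it can be contracted. So Borsuk's criterion applies.

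The deformation $\varphi_{s\sigma(p)}(p)$, $0\le s\le1$, retracts the neighborhood $\{\sigma<1\}$ of $L$ onto $L$. It also retracts a neighborhood of $\Gamma$ in $Z$ onto $\Gamma$. Since $Z/\Gamma=N/L$, we get $H_*(Z,\Gamma)\cong H_*(N,L)$ from \cite[Proposition 2.22]{Ha}; for $L=\emptyset$ this isomorphism is immediate. Finally, $\chi(\Gamma)=0$.
\end{proof}

\subsection{The Fixed Point Theorem}

\begin{thm}\label{thm:main}
Let $f$ and the $F_k$ be continuous on $N\times V$ and satisfy {\bf C4a}. Assume that
\begin{enumerate}
\item[(i)] $f(p,q)\ne0$ for all $p\in\partial N$ and $q\in V$;
\item[(ii)] for some $q^0\in V$, the set $N$ is an isolating block for a flow $\varphi$ generated on $N$ by $f_0=f(\cdot,q^0)$, and $\chi(N,L)\ne0$.
\end{enumerate}
Then $f$ and all the $F_k$ have a common zero in $N\times V$.
\end{thm}

\begin{proof}
We first freeze the tail near $\partial N$. The set
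\[
E=\{p\in N: f(p,q)=0\text{ for some }q\in V\}
\]
is compact, and by (i) it lies in $\Int N$. Choose a continuous $\theta:N\to[0,1]$ which equals $1$ on $E$ and has support in $\Int N$. Put
\[
g(p,q)=f\bigl(p,\;q^0+\theta(p)(q-q^0)\bigr).
\]
Then $g=f_0$ where $\theta=0$. Moreover,
\begin{equation}\label{eq:freeze}
g(p,q)=0\quad\Longrightarrow\quad p\in E\quad\Longrightarrow\quad \theta(p)=1\ \text{ and }\ f(p,q)=g(p,q).
\end{equation}

Extend $\theta$ to $Z$ by zero. Fix $0<\tau_0<1$ with $3\tau_0\max|f|<\dist(\supp\theta,\partial N)$. For $0\le\tau\le\tau_0$ define $T_\tau:Z\times V\to Z\times V$ as follows. If $\theta(z)=0$, let $T_\tau(z,q)=(\psi_\tau(z),q)$. If $p\in\supp\theta$, let
\[
T_\tau(p,q)=\Bigl(\varphi_\tau(p)+\tau\bigl(g(p,q)-f_0(p)\bigr),\
\bigl(\pi_k(q_k+\tau\theta(p)F_k(p,q))\bigr)_{k>m}\Bigr).
\]
By the choice of $\tau_0$, in the second case $\sigma(p)>\tau$ and the first component lies in $\Int N$. The two formulas are given on closed sets and agree on the overlap. Hence $T_\tau$ is jointly continuous in $(\tau,z,q)$, and $T_0$ is the identity.

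The cube $V$ is a contractible compact ANR. By Lemma~\ref{lem:Z}, the product $Z\times V$ is a compact metric ANR with nonzero Euler characteristic. So for each $0<\tau\le\tau_0$ the map $T_\tau$ has a fixed point $(p_\tau,q_\tau)$.

The point $p_\tau$ is not on $\Gamma$, because $\Gamma$ is rotated by $\tau\in(0,1)$. It does not reach $\Gamma$ within time $\tau$ either: this was noted above for $p_\tau\in\supp\theta$, and otherwise $\psi_\tau(p_\tau)=p_\tau\notin\Gamma$. In both cases the first component of the fixed point equation is an equation in $\R^m$, namely
\[
g(p_\tau,q_\tau)=f_0(p_\tau)-\frac1\tau\int_0^\tau f_0(\varphi_s(p_\tau))\,ds .
\]
The right side tends to $0$ with $\tau$, by uniform continuity. Choose a sequence $\tau\to0$ along which $(p_\tau,q_\tau)\to(p,q)\in N\times V$. Then $g(p,q)=0$, so (\ref{eq:freeze}) gives $f(p,q)=0$ and $\theta(p)=1$. Hence $\theta(p_\tau)>0$ for small $\tau$ in the sequence, and (\ref{eq:clamp}) gives $F_k(p_\tau,q_\tau)=0$ for every $k>m$. In the limit, $F_k(p,q)=0$.
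\end{proof}

\begin{cor}[{\cite[Theorem 2.16]{ZM}}]\label{cor:ZM}
Assume {\bf C2}, {\bf C3}, {\bf C4a} and {\bf C5}. Suppose that, for some $q\in V$, the Conley index of $N$ is $\Z$ in one degree $l$ and zero in all others. Then $F(u^*)=0$ for some $u^*\in N\times V$.
\end{cor}

\begin{proof}
By {\bf C2} the product topology on $N\times V$ is the topology of $H$, so $f$ and the $F_k$ are continuous by {\bf C3}. A zero of $f(\cdot,q)$ is a full orbit, so {\bf C5} gives (i). Condition (ii) holds with $\chi(N,L)=(-1)^l$. Theorem~\ref{thm:main} gives a point at which every coordinate of $F$ vanishes.
\end{proof}

\begin{rem}
The exit set may vary with $q$, and $N$ need not be a manifold. Replacing $F_k$ by $-F_k$ does not change the zeros, so the two inequalities in {\bf C4a} may also be reversed for any set of indices $k$.
\end{rem}

\subsection{Remarks on Related Work}

In finite dimensions, the existence of a rest point in a block with $\chi(N,L)\ne0$ is due to Srzednicki \cite{Sr1} and McCord \cite{Mc1,Mc2}. It is usually obtained from the formula $\deg(-f_0,\Int N)=\chi(N,L)$; see \cite{BS} for a recent account and \cite{CK} for a version for semilinear evolution equations. The shortest route to Corollary~\ref{cor:ZM} that we know from existing results combines this formula with a homotopy of the Brouwer degree and a Galerkin limit. That route requires the formula itself, and with it a fixed point index and a comparison of that index with the degree. The proof above needs none of these.

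Several of its ingredients are borrowed. Obtaining rest points as limits of fixed points of short time maps is classical. We recall the device of letting exit points circulate on attached circles from Srzednicki's work on blocks \cite{Sr1,Sr2}; see also \cite{MSW}. Lemma~\ref{lem:box} and the use of the nearest point map are well known, see \cite[Corollary 3.5]{AGR}. Our contribution is the cutoff (\ref{eq:freeze}) and the map $T_\tau$, which treat the block and the entire tail at once.

The later validations of steady states of Kuramoto--Sivashinsky equations that we know, such as \cite{AK,BT,BCZ}, are computer assisted. The box in the next section follows the idea of self-consistent bounds, with widths chosen so that the verification can be done on paper.

\section{Estimates for the Kuramoto--Sivashinsky Equation}

Let $\nu=0.1$ and $u=-2\sum_{k\ge1} a_k\sin kx$. The coefficient of $\sin kx$ on the right side of (\ref{eq:KS}) is
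\begin{equation}\label{eq:ladder}
-2k\Bigl(k(1-\nu k^2)a_k-\sum_{n=1}^{k-1}a_na_{k-n}+2\sum_{n\ge1}a_na_{n+k}\Bigr).
\end{equation}
We look for a solution of the form
\begin{equation}\label{eq:ansatz}
a_{2j-1}=0,\qquad a_{2j}=(-1)^{j-1}10^{2-j}y_j,
\end{equation}
with $y$ bounded. Then (\ref{eq:ladder}) vanishes for odd $k$. For $k=2j$ the bracket equals $(-1)^j10^{4-j}G_j(y)$, where
\begin{gather*}
G_j(y)=D_jy_j+I_j(y)-S_j(y),\qquad D_j=\frac{4j^3-10j}{500},\\
I_j(y)=2\sum_{n\ge1}100^{-n}y_ny_{n+j},\qquad S_j(y)=\sum_{n=1}^{j-1}y_ny_{j-n}.
\end{gather*}

Let $c_1,\dots,c_{16}$ be the exact decimals in Table~\ref{tab:center}, and let $c_j=0$ for $j>16$. Put $w_1=1$ and $w_j=2j-3$ for $j\ge2$. Define
\[
r_j=\begin{cases}10^{-8}w_jc_j,& 1\le j\le10,\\ 10^{j-17},&11\le j\le16,\\ 1,&j\ge17,\end{cases}
\qquad K=\prod_{j\ge1}[c_j-r_j,\,c_j+r_j].
\]

\begin{table}[h]
\centering\small
\begin{tabular}{|r|r|l|l|l|c|}
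\hline
$j$ & $D_j$ & $c_j$ & $S_j(c)$ & $I_j(c)$ & $|G_j(c)|<$\\
\hline
1 & $-0.012$ & 0.1256646097 & 0 & 0.0015079753165 & $10^{-12}$\\
2 & 0.024 & 0.5598668588 & 0.015791594131 & 0.002354789526 & $10^{-11}$\\
3 & 0.156 & 0.8811375552 & 0.14071090059 & 0.00325344199 & $10^{-10}$\\
4 & 0.432 & 1.229449637 & 0.5349065135 & 0.0037842705 & $5\cdot10^{-10}$\\
5 & 0.900 & 1.435035458 & 1.2956360480 & 0.0041041359 & $10^{-9}$\\
6 & 1.608 & 1.560653395 & 2.5137259453 & 0.0041952858 & $10^{-9}$\\
7 & 2.604 & 1.598158205 & 4.1657238826 & 0.0041199173 & $10^{-9}$\\
8 & 3.936 & 1.571578754 & 6.1896537621 & 0.0039197868 & $10^{-9}$\\
9 & 5.652 & 1.496773724 & 8.4634035695 & 0.0036384822 & $2\cdot10^{-9}$\\
10 & 7.800 & 1.390491419 & 10.8491433852 & 0.0033103146 & $3\cdot10^{-9}$\\
11 & 10.428 & 1.2659136 & 13.2039092 & 0.0029624 & $10^{-6}$\\
12 & 13.584 & 1.13347 & 15.399689 & 0.002614 & $2\cdot10^{-5}$\\
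13 & 17.316 & 1.0008 & 17.33209 & 0.00228 & $10^{-4}$\\
14 & 21.672 & 0.873294 & 18.9260 & 0.0020 & $0.003$\\
15 & 26.700 & 0.75 & 20.136 & 0.002 & $0.12$\\
16 & 32.448 & 0.65 & 20.94 & 0 & $0.2$\\
\hline
\end{tabular}
\caption{The center of the box and its residuals. The finite sums $S_j(c)$ and $I_j(c)$ are given to within one unit of the last digit. The terms of $I_j(c)$ with $n\ge8$ total less than $10^{-15}$.}
\label{tab:center}
\end{table}

On $K$ we have $|y_j|\le1.6$ for all $j$, so the $G_j$ are continuous in the product topology. The first radii satisfy
\[
r_1<1.257\cdot10^{-9},\qquad r_2<5.6\cdot10^{-9},\qquad 2.64\cdot10^{-8}<r_3<2.644\cdot10^{-8},
\]
and $r_j\le r_{j+1}\le10r_j$ for all $j$. For $y\in K$ write $\delta_j=y_j-c_j$, $\Delta I_j=I_j(y)-I_j(c)$ and $\Delta S_j=S_j(y)-S_j(c)$.

\begin{lem}\label{lem:I}
On $K$ we have $|\Delta I_j|\le4.5\cdot10^{-11}+0.00385\,r_{j+1}$ for all $j$. In particular, $|\Delta I_j|\le0.041\,r_j$ for $j\ge3$.
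\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:DI}
\Delta I_j=2\sum_{n\ge1}100^{-n}\bigl(y_{n+j}\delta_n+c_n\delta_{n+j}\bigr).
\end{equation}
Since $r_n\le10^{n-1}r_1$, the first terms contribute at most $0.032\,r_1/0.9<4.5\cdot10^{-11}$. Since $r_{n+j}\le10^{n-1}r_{j+1}$, the second terms contribute at most $0.2\,r_{j+1}\sum_n10^{-n}c_n$. The last sum is less than $0.01925$, as one sees by using $c_n\le1.6$ for $n\ge4$. For $j\ge3$, use $r_{j+1}\le10r_j$ and $4.5\cdot10^{-11}<0.002\,r_j$.
\end{proof}

We now find the signs on the faces of $K$. The first two equations exchange roles: $G_2$ controls $y_1$, and $G_1$ controls $y_2$.

\subsection{$j=1,2$}

\begin{lem}\label{lem:low}
Let $y\in K$. If $\delta_1=\pm r_1$, then $\mp G_2(y)>0$. If $\delta_2=\pm r_2$, then $\pm G_1(y)>0$.
\end{lem}

\begin{proof}
Since $S_2=y_1^2$, in the first case Lemma~\ref{lem:I} gives
\begin{align*}
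\mp G_2(y)&\ge(2c_1-r_1)r_1-0.024\,r_2-|\Delta I_2|-|G_2(c)|\\
&\ge(3.15-1.35-1.47-0.1)\cdot10^{-10}>0.
\end{align*}
In the second case, separate the term $n=1$ in (\ref{eq:DI}). The other terms total at most
\[
3.2\sum_{n\ge2}100^{-n}(r_n+r_{n+1})\le\frac{3.2\cdot10^{-4}(r_2+r_3)}{0.9}<11.4\cdot10^{-12}.
\]
Therefore
\begin{align*}
\pm G_1(y)&\ge0.02\,c_1r_2-|0.02\,y_2-0.012|\,r_1-11.4\cdot10^{-12}-|G_1(c)|\\
&\ge(14-1.1-11.4-1)\cdot10^{-12}>0.\qedhere
\end{align*}
\end{proof}

\subsection{$j\ge3$}

\begin{lem}\label{lem:high}
Let $y\in K$ and $j\ge3$. If $\delta_j=\pm r_j$, then $\pm G_j(y)>0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:I},
\begin{equation}\label{eq:face}
\pm G_j(y)\ge(D_j-0.041)r_j-|\Delta S_j|-|G_j(c)|.
\end{equation}

\emph{Let $3\le j\le10$.} The weights satisfy $w_n+w_{j-n}\le w_j-1$ for $0<n<j$. Hence each product $y_ny_{j-n}$ differs from $c_nc_{j-n}$ by a relative error of at most
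\[
10^{-8}(w_j-1)+10^{-16}w_nw_{j-n}\le10^{-8}(w_j-0.99).
\]
The table gives $S_j(c)\le(D_j+0.004)c_j$ and $|G_j(c)|\le10^{-9}D_jc_j$. Thus
\[
|\Delta S_j|\le\Bigl(D_j-0.99\frac{D_j}{w_j}+0.004\Bigr)r_j,\qquad
|G_j(c)|\le0.1\frac{D_j}{w_j}\,r_j .
\]
The right side of (\ref{eq:face}) is therefore at least $(0.89D_j/w_j-0.045)r_j$. This is positive, because $D_j/w_j\ge0.052$.

\emph{Let $11\le j\le16$.} We have $\sum_{n\le10}r_n\le1.6\cdot82\cdot10^{-8}<1.4\,r_{11}$, and so by induction $\sum_{n<j}r_n\le1.4\,r_j$. Hence $|\Delta S_j|\le3.2\sum_{n<j}r_n\le4.48\,r_j$. The table gives $|G_j(c)|\le D_jr_j/2$. The right side of (\ref{eq:face}) is at least $(D_j/2-4.521)r_j$, which is positive because $D_j>10$.

\emph{Let $j\ge17$.} Now $y_j=\pm1$ and $I_j(c)=0$, so $|I_j(y)|\le0.041$. Two of the $j-1$ products in $S_j(y)$ contain the factor $y_1<0.13$. Hence
\[
\pm G_j(y)\ge D_j-2.56(j-3)-0.46 .
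\]
At $j=17$ this is $38.964-36.3>0$, and it increases with $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:proto}}

By Lemmas~\ref{lem:low} and~\ref{lem:high}, we may apply Lemma~\ref{lem:box} with $g_1=G_2$, $g_2=-G_1$ and $g_j=-G_j$ for $j\ge3$. We obtain $y\in K$ with $G_j(y)=0$ for all $j$. Define $a_k^*$ from $y$ by (\ref{eq:ansatz}), and let $u^*=-2\sum a_k^*\sin kx$. The coefficients decay geometrically, so $u^*$ is real analytic. All the expressions (\ref{eq:ladder}) vanish, so $u^*$ is an equilibrium.

For $j\le11$, all numbers in $[c_j-r_j,c_j+r_j]$ have the same rounding to six significant digits, and it is the one in Table~\ref{tab:coef}. The closest cases are
\[
c_3-r_3>0.8811375,\qquad c_5-r_5>1.435035,\qquad c_{11}+r_{11}<1.265915 .
\]
Take $a_k=a_k^*$ for even $k\le22$. For all other $k\le28$ take the printed value itself; for $k=24,26,28$ this is the value corresponding to $c_{12},c_{13},c_{14}$. Put $a_k=0$ for $k>28$, and $e_k=10^{13}|a_k^*-a_k|$. The definition of $K$ gives
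\[
e_{24},e_{26},e_{28}\le0.01,\qquad e_{30}\le0.76,\qquad e_{32}\le0.075,\qquad e_{2j}\le10^{15-j}\quad(j\ge17).
\]
The remaining $e_k$ sum to less than $10^{-22}$. Hence $\sum e_k^2<0.5837$ and $\sum e_k<0.877$. It follows that
\begin{align*}
\|u^*-u\|_{L^2}&<2\sqrt{0.5837\,\pi}\cdot10^{-13}<2.709\cdot10^{-13},\\
\|u^*-u\|_{C^0}&<1.754\cdot10^{-13}.
\end{align*}
Both bounds are smaller than those claimed. \qed

\begin{rem}\label{rem:false}
Both corrections in Theorem~\ref{thm:proto} are necessary. Every equilibrium for $\nu=0.1$ is a zero of
\[
\Phi(v)=-\frac{9.6}{\pi}\int_{-\pi}^{\pi}v\sin4x\,dx-\frac4\pi\int_{-\pi}^{\pi}v^2\cos4x\,dx ,
\]
the coefficient of $\sin4x$ on the right side of (\ref{eq:KS}). On the ball $\|v\|_{L^2}\le5$, the function $\Phi$ has Lipschitz constant at most $9.6/\sqrt\pi+40/\pi<19$. Let $v=\sum a_k\sin kx$, with the printed coefficients taken as exact. Then $\|2v\|_{L^2}<4.9$, $\Phi(v)>8$ and $\Phi(-2v)>6\cdot10^{-5}$. So there is no equilibrium within $L^2$ distance $10^{-6}$ of either $v$ or $-2v$.
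\end{rem}

\section{Obtaining the Box}

The proof does not depend on how $K$ was found, but the choice is easy to explain. The center comes from the six digit values of \cite{ZM}, improved by solving $G_2=0$ for $y_1$, $G_1=0$ for $y_2$ and $G_j=0$ for $y_j$, a few times in turn.

For $j\ge3$ the term $I_j$ is small, and the system is nearly the recursion $D_jy_j=S_j(y)$. Relative errors add in products. Relative widths which are strictly superadditive in $j$ therefore leave a margin in every equation, and $w_j$ is a simple choice of this kind. A later coordinate $y_{j+n}$ enters the $j$-th equation only with the weight $100^{-n}$. This allows the radii to grow tenfold at each step, until the cubic growth of $D_j$ alone controls the tail.

\end{document}
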